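\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Temperature and friction fluctuations inside a general confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a harmonic trap, square-root fluctuations of the diffusivity leave the stationary probability density function (PDF) Gaussian when they come from the friction, but not when they come from the temperature. We extend this distinction to anharmonic and multi-well potentials in any dimension, and to stationary fluctuations that need not be Markovian. From three averages over the position we build a generalized excess kurtosis, and we prove an exact sum rule that expresses it through a relative Fisher information. It is nonnegative and vanishes only if the temperature is constant, so no effective temperature can reproduce the PDF produced by a fluctuating one. Under moment conditions, we bound this kurtosis, and the distance to the whole Boltzmann family, from above and below by the variance of the low-pass filtered temperature. We also compute its leading term. For the diffusing-diffusivity model the deviation has exact order $1/[\nu(1+\mu)]$ in each of these potentials, uniformly in the ratio $\mu$ of correlation times, where $1/\nu$ is the relative variance of the diffusivity.
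\end{abstract}

\maketitle

\section{Introduction}

Tracers in soft and living matter often combine a linear mean squared displacement with non-Gaussian displacements \cite{Wang}. Diffusing-diffusivity models explain this by letting the diffusion coefficient evolve randomly \cite{CS,Chechkin,LG}. In the Stokes--Einstein relation
\begin{equation}
D=T/\gamma\qquad(k_B=1),
\end{equation}
the randomness may belong to the temperature $T$ or to the friction $\gamma$. Free motion cannot tell which, but motion under a force can.

Lanoisel\'ee, Stanislavsky, Calebiro and Weron \cite{LSCW} made this precise for a one-dimensional harmonic trap with relaxation time $\tau_x$ and for the square-root diffusivity
\begin{equation}\label{cir}
dD_t=-\frac{D_t-\bar D}{\tau_D}\,dt+\sigma\sqrt{2D_t}\,dW'_t .
\end{equation}
Their results depend on two numbers,
\begin{equation}
\nu=\frac{\bar D}{\sigma^2\tau_D},\qquad \mu=\frac{\tau_x}{2\tau_D}.
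\end{equation}
For friction fluctuations they found a Gaussian stationary PDF. For temperature fluctuations they found a non-Gaussian one, with normalized excess kurtosis
\begin{equation}\label{kappa0}
\kappa=\frac{\av{x^4}}{3\av{x^2}^2}-1=\frac1{\nu(1+\mu)} .
\end{equation}

The other exact results that we know of also rely on a linear force. They concern relaxation under fluctuating friction \cite{Uneyama}, the velocity under a two-state temperature \cite{Luczka}, and switching diffusion in a harmonic trap \cite{Gueneau}. Nonlinear forces have been treated in limits. Superstatistics describes infinitely slow fluctuations \cite{BC}, and Hasegawa and Arita expanded around fast fluctuations of an Ornstein--Uhlenbeck noise amplitude \cite{HA}. Davis gave a sign condition obeyed by mixtures of Boltzmann laws \cite{Davis}. For a nonlinear force and a finite correlation time, however, the PDF conditioned on the temperature history is in general not a Boltzmann law, so mixture arguments do not apply.

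The traps met by a molecule are seldom harmonic, and the statistics of its environment are seldom known. Two questions follow. Can a fluctuating temperature produce exactly a Boltzmann PDF at some effective temperature? If not, how large is the deviation, and which statistic reveals it?

In Sec.~\ref{sec:model} we answer the first question in the negative. We do so by generalizing $\kappa$ to a statistic $\kappa_V$ that obeys an exact sum rule. In Sec.~\ref{sec:size} we prove matching upper and lower bounds on the deviation and extend Eq.~(\ref{kappa0}) to general potentials. The technical steps are in the appendices. They use three classical ideas: the link between entropy and Fisher information \cite{Stam}, regularization by convolution \cite{DL}, and perturbed test functions \cite{Kushner}.

\section{Diffusive model in a confining potential -- general temperature and friction fluctuations}\label{sec:model}

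We consider the Langevin equation in $\mathbb R^N$
\begin{equation}\label{langevin}
dx_t=-\frac{\nabla V(x_t)}{\gamma_t}\,dt+\sqrt{\frac{2T_t}{\gamma_t}}\,dW_t .
\end{equation}
Let $\cP$ be the set of smooth functions that grow at most polynomially, together with all their derivatives. We assume that $V\in\cP$, that $x\cdot\nabla V\ge a|x|^2-a'$ for some $a,a'>0$, and that $V$ is the sum of a smooth convex function and a smooth bounded function with bounded derivatives. Examples are the harmonic trap, the quartic double well, and trapped particles with smooth bounded interactions in a common bath. We write $\pi_\theta\propto e^{-V/\theta}$ for the Boltzmann PDF at temperature $\theta$, and $\rho(f)=\int f\,d\rho$.

The environment $(T_t,\gamma_t)$ is any measurable stationary process that is independent of $W$. We require $T_t,\gamma_t>0$ almost surely at each fixed time, and $\mathbb E[T_t^n/\gamma_t]<\infty$ for all $n\ge0$. Temperature and friction may be correlated, discontinuous or non-Markovian. Both interpretations of Eq.~(\ref{cir}) are included, for every $\nu>0$.

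\subsection{Steady states}

Let $\rho_t$ be the law of $x_t$ given the whole environment. It solves the Fokker--Planck equation with coefficients $(T_t,\gamma_t)$. We use the mobility-weighted average
\begin{equation}\label{weight}
\av{A}=\frac{\mathbb E[A/\gamma_t]}{\mathbb E[1/\gamma_t]},\qquad \bar\rho=\av{\rho_t},\qquad \bar T=\av{T_t}.
\end{equation}
When only the temperature fluctuates, this is the ordinary average and $\bar\rho$ is the ordinary stationary PDF. The same will turn out to hold for $\bar\rho$ when only the friction fluctuates.

A \emph{steady state} is a solution $\rho_t$ that is jointly stationary with the environment and has $\av{|x|^n}<\infty$ for all $n$. Steady states exist (Appendix \ref{app:basic}). Our results hold for every one of them.

A stationary process reparametrized by the clock $\int dt/\gamma_t$ is stationary under the weighted probability (\ref{weight}) \cite{Totoki}. From now on we use this clock, still denoted by $t$, and this probability. Then
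\begin{equation}\label{fp}
\frac{d}{dt}\rho_t(f)=\rho_t(T_t\Delta f-\nabla V\cdot\nabla f),\qquad f\in\cP .
\end{equation}
The derivative of a stationary quantity has zero mean, so
\begin{equation}\label{balance}
\av{\nabla V\cdot\nabla f}=\av{T\Delta f}.
\end{equation}

\subsection{Moments and generalized excess kurtosis}

Choose $\psi\in\cP$ with $\Delta\psi=|\nabla V|^2$. Such a function exists (Appendix \ref{app:basic}), and in one dimension $\psi'(x)=\int_0^xV'(y)^2dy$. We define
\begin{equation}\label{defk}
M_0=\av{\Delta V},\quad M_1=\av{|\nabla V|^2},\quad M_2=\av{\nabla V\cdot\nabla\psi},\qquad
\kappa_V=\frac{M_0M_2}{M_1^2}-1 .
\end{equation}
Only $\bar\rho$ and the shape of $V$ enter $\kappa_V$, since it is unchanged when $V$ is multiplied by a constant in Eq.~(\ref{defk}). For $N=1$ and $V\propto x^p$ with $p$ even,
\begin{equation}
\kappa_V=\frac{p-1}{2p-1}\,\frac{\av{x^{p-2}}\av{x^{3p-2}}}{\av{x^{2p-2}}^2}-1 .
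\end{equation}
The case $p=2$ is the kurtosis $\kappa$ of Eq.~(\ref{kappa0}).

Equation (\ref{balance}) with $f=V$ and $f=\psi$ gives
\begin{equation}\label{M12}
M_1=\av{T\Delta V},\qquad M_2=\av{T|\nabla V|^2}.
\end{equation}
In particular $M_2$ does not depend on the choice of $\psi$. With $f=|x|^2/2$ we get $\av{x\cdot\nabla V}=N\bar T$. Hence $M_1\ge N^2\bar T^2/\av{|x|^2}>0$, and $M_2>0$.

We compare $\rho_t$ with $\pi_\theta$ through the relative Fisher information
\begin{equation}
\cI_t(\theta)=\int\rho_t\,\Big|\nabla\ln\rho_t+\frac{\nabla V}{\theta}\Big|^2dx,\qquad J(\theta)=\av{T_t\,\cI_t(\theta)} .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{In every steady state $M_0>0$ and}
\begin{equation}\label{sumrule}
\frac{\kappa_V}{1+\kappa_V}=\frac1{M_0}\,\min_{\theta>0}J(\theta).
\end{equation}
\emph{In particular $\kappa_V\ge0$. Moreover, the following statements are equivalent:
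(a) $T_t$ is almost surely equal to a deterministic constant;
(b) $\kappa_V=0$;
(c) $\bar\rho=\pi_\theta$ for some $\theta>0$;
(d) the position PDF weighted by $D_t=T_t/\gamma_t$ equals $\pi_\theta$ for some $\theta>0$.}
\medskip

The proof starts from the balance of the Shannon entropy of $\rho_t$. We show in Appendix \ref{app:entropy} that $\rho_t$ has a density and that
\begin{equation}\label{entropy}
\av{T_t\,\cI(\rho_t)}=M_0,\qquad \cI(\rho)=\int\frac{|\nabla\rho|^2}{\rho}\,dx .
\end{equation}
This holds even if the temperature touches zero, as it does in Eq.~(\ref{cir}) for $\nu<1$. It implies $M_0>0$.

We now expand the square in $\cI_t(\theta)$ and integrate the cross term by parts. Equations (\ref{M12}) and (\ref{entropy}) remove the unobserved temperature from all three terms:
\begin{equation}\label{J}
J(\theta)=M_0-\frac{2M_1}{\theta}+\frac{M_2}{\theta^2}.
\end{equation}
The minimum is reached at $\theta_*=M_2/M_1$ and equals $M_0-M_1^2/M_2$. This is Eq.~(\ref{sumrule}).

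If (a) holds, Eq.~(\ref{M12}) gives $M_1=TM_0$ and $M_2=TM_1$, hence (b). If (c) holds, the identity $\pi_\theta(\nabla V\cdot\nabla f)=\theta\pi_\theta(\Delta f)$ gives $M_1=\theta M_0$ and $M_2=\theta M_1$, hence again (b).

Conversely, assume (b). Then $\cI_t(\theta_*)=0$, so $\rho_te^{V/\theta_*}$ has zero gradient and $\rho_t=\pi_{\theta_*}$ almost surely. This gives (c) and (d). Equation (\ref{fp}) with $f=|x|^2/2$ becomes $0=N(T_t-\theta_*)$, which is (a). The remaining implication is proved in the next subsection.

For pure friction fluctuations we have just obtained $\rho_t=\pi_T$, so the weight in Eq.~(\ref{weight}) has no effect on the PDF. In both settings of Ref.~\cite{LSCW}, therefore, the plain histogram decides between the two mechanisms: friction gives $\kappa_V=0$ and temperature gives $\kappa_V>0$.

\subsection{Simultaneous fluctuations}

When both quantities fluctuate, the weight $1/\gamma_t$ is not directly measurable. The weight $D_t$ is, through the quadratic variation of the trajectory. This is the interest of statement (d), which reads $\av{Tf}=\bar T\pi_\theta(f)$ for all $f\in\cP$.

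Assume (d). By Eq.~(\ref{balance}), the signed measure $m=\bar\rho-(\bar T/\theta)\pi_\theta$ satisfies $m(\nabla V\cdot\nabla f)=0$ for all $f\in\cP$. Let $\Phi_t$ be the flow of $\dot x=-\nabla V$. Since $V$ is confining and its Hessian is bounded below, $f\circ\Phi_t\in\cP$ for $t\geq0$. Thus $m(f\circ\Phi_t)$ is constant, and $m$ is invariant under the flow.

Its total variation measure $|m|$ is then invariant too, because the image of $|m|$ dominates $|m|$ and has the same mass. As $V$ decreases strictly along nonconstant orbits, $|m|$ is carried by the set $\{\nabla V=0\}$. Now $m$ has a density, and $\Delta V=0$ almost everywhere on that set. Hence $m(\Delta V)=0$. With Eq.~(\ref{M12}) we obtain
\begin{equation}
(M_0,M_1,M_2)=\bar T\,\pi_\theta(\Delta V)\,(\theta^{-1},1,\theta),
\end{equation}
which gives (b) and completes the proof of Result 1.

\section{Diffusive model in a confining potential -- size of the deviation from equilibrium}\label{sec:size}

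\subsection{Two-sided bounds and leading term}

The trap responds to a time average of the temperature. Let $c_T(s)=\av{T_0T_s}/\bar T^2-1$ and define
\begin{equation}
Q(\lambda)=\operatorname{Var}\Big[\frac{\lambda}{\bar T}\int_0^\infty e^{-\lambda s}T_{t-s}\,ds\Big]=\lambda\int_0^\infty e^{-\lambda s}c_T(s)\,ds .
\end{equation}
We fix a reference time $\tau$ and set
\begin{equation}
Z_t=\frac1{\tau\bar T}\int_0^\infty e^{-s/\tau}T_{t-s}\,ds-1,\qquad Q=\av{Z^2}=Q(1/\tau).
\end{equation}
The number $Q$ is small when the fluctuations are weak, and also when they are strong but fast.

We consider two classes of temperature processes:
\begin{itemize}
\item[(B)] $0<T_-\le T_t\le T_+$;
\item[(M)] $\av{T^n}\le\Lambda_n$ for all $n\ge1$, $\av{T^{-\alpha}}\le\Lambda$ for some $\alpha>0$, and $\av{Z^4}\le\Lambda Q^2$.
\end{itemize}
Neither class restricts the correlation time or requires any mixing. Below, $c$ and $C$ denote positive constants that depend only on $V$, $\bar T$, $\tau$ and the parameters of the class.

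To compare PDFs we use the norms and the distance
\begin{equation}
|f|_{k,n}=\max_{|j|\le k}\,\sup_x\frac{|\partial^jf(x)|}{(1+|x|)^n},\qquad
\dist(\rho,\rho')=\sup_{f\in\cP,\ |f|_{8,0}\le1}|\rho(f)-\rho'(f)| .
\end{equation}
Finally, let $c_V(s)$ be the autocovariance of the energy $V(x_s)$ in equilibrium at the constant temperature $\bar T$. By reversibility there is a probability measure $w$ on $(0,\infty)$ such that
\begin{equation}\label{defw}
\frac{c_V'(s)}{c_V'(0)}=\int e^{-\lambda s}\,w(d\lambda).
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{In either class, every steady state satisfies}
\begin{gather}
cQ\le\kappa_V\le CQ,\label{twok}\\
cQ\le\inf_{\theta>0}\dist(\bar\rho,\pi_\theta)\le\dist(\bar\rho,\pi_{\bar T})\le CQ .\label{twod}
\end{gather}
\emph{In class (M), moreover,}
\begin{equation}\label{lead}
\Big|\kappa_V-\int Q(\lambda)\,w(d\lambda)\Big|\le CQ^{3/2}.
\end{equation}

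The upper bounds are proved in Appendix \ref{app:upper}, the lower bounds in Appendix \ref{app:lower}, and Eq.~(\ref{lead}) in Appendix \ref{app:lead}.

Equations (\ref{twok}) and (\ref{twod}) do not assume that $Q$ is small. Since $\dist(\rho,\rho')\le\int|\rho-\rho'|$, the lower bound also holds in total variation. Fitting an effective temperature thus never lowers the order of the error. In the other direction, no fixed observable $f\in\cP$ deviates from equilibrium by more than order $Q$ [Eq.~(\ref{mean})]. The single statistic $\kappa_V$ therefore captures the full order of the deviation.

\subsection{Diffusing diffusivity and its limiting forms}

We return to Eq.~(\ref{cir}) with constant $\gamma$ and $T_t=\gamma D_t$, and we measure all times in physical units. Let $\tau_x$ be any fixed reference time of the trap, and take $\tau=\tau_x/2$. The temperature has a gamma distribution of shape $\nu$, and $c_T(s)=e^{-|s|/\tau_D}/\nu$. Hence
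\begin{equation}
Q(\lambda)=\frac1\nu\,\frac{\lambda\tau_D}{1+\lambda\tau_D},\qquad Q=\frac1{\nu(1+\mu)} .
\end{equation}

We check that the processes with $\nu\ge\nu_0>0$ and $\mu>0$ all lie in a single class (M). The gamma moments of positive order, and of order $-\nu_0/2$, are bounded uniformly. It remains to bound $\av{Z^4}$.

In a harmonic trap with relaxation time $\tau_x$, the position given the environment is Gaussian with variance $\bar D\tau_x(1+Z)$. The stationary characteristic function of Ref.~\cite{LSCW} is therefore a Laplace transform of $1+Z$:
\begin{equation}
\av{e^{-q^2\bar D\tau_x(1+Z)/2}}=\Big[\frac{(b/2)^{\mu-1}}{\Gamma(\mu)I_{\mu-1}(b)}\Big]^\nu=\prod_{n\ge1}\Big(1+\frac{b^2}{j_{\mu-1,n}^2}\Big)^{-\nu}.
\end{equation}
Here $b=\sigma\tau_x|q|$, and $j_{\mu-1,n}$ are the positive zeros of the Bessel function of order $\mu-1$. So $1+Z$ has the law of $\sum_na_nG_n$, with $a_n>0$ and independent gamma variables $G_n$ of shape $\nu$. Its variance is $Q=\nu\sum a_n^2$, and its fourth cumulant is $6\nu\sum a_n^4\le6Q^2/\nu$. Thus $\av{Z^4}\le(3+6/\nu_0)Q^2$, and Result 2 applies.

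\medskip\noindent\textbf{Result 3.} \emph{Fix $V$, $\gamma$, $\bar T$, $\tau_x$ and $\nu_0>0$. For all $\nu\ge\nu_0$ and all $\mu>0$, both $\kappa_V$ and $\inf_\theta\dist(\bar\rho,\pi_\theta)$ lie between $c/[\nu(1+\mu)]$ and $C/[\nu(1+\mu)]$, and}
\begin{equation}\label{cirlead}
\kappa_V=\frac1\nu\int\frac{\lambda\tau_D}{1+\lambda\tau_D}\,w(d\lambda)+O\big([\nu(1+\mu)]^{-3/2}\big).
\end{equation}
\emph{The constants do not depend on $\nu$ or $\mu$.}
\medskip

In a harmonic trap $c_V(s)\propto e^{-2s/\tau_x}$. The measure $w$ is then a point mass at $2/\tau_x$, and the leading term is exactly Eq.~(\ref{kappa0}). In a general trap each relaxation mode of the energy contributes a term of the same form.

For fast fluctuations ($\mu\to\infty$ at fixed $\nu$), the first moment of $w$ gives
\begin{equation}
\kappa_V\simeq\frac{\tau_D}{\nu\gamma\bar T}\,
\frac{\pi_{\bar T}\big((|\nabla V|^2-\bar T\Delta V)^2\big)}{\pi_{\bar T}(|\nabla V|^2)} .
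\end{equation}
For slow and weak fluctuations ($\mu\to0$, $\nu\to\infty$) we find $\kappa_V\simeq1/\nu$, whatever the potential.

The last limit can be checked on a frozen gamma-distributed temperature with $N=1$ and $V\propto x^p$. Scaling gives $M_i\propto\av{T^{i+1-2/p}}$ with a common prefactor, so $\kappa_V=1/(\nu+1-2/p)$.

\section{Conclusion}

The contrast between temperature and friction fluctuations found in Ref.~\cite{LSCW} depends neither on the linearity of the force nor on the square-root dynamics. We have established:
\begin{itemize}
\item an exact sum rule for a generalized excess kurtosis, which shows that the stationary PDF is a Boltzmann law if and only if the temperature is constant;
\item matching upper and lower bounds on the deviation from the Boltzmann family, in terms of the variance of the filtered temperature;
\item the extension of the law $1/[\nu(1+\mu)]$ to anharmonic and multi-well potentials in any dimension, with its leading coefficient and an error bound that is uniform in $\mu$.
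\end{itemize}
Two points are left open. When temperature and friction fluctuate together, our criterion concerns the PDF weighted by the mobility or by the diffusivity, and we make no claim about the unweighted one. Also, our upper bound concerns smooth observables and is not proved in total variation.

\appendix

\section{Moments, existence, and the function $\psi$}\label{app:basic}

Let $U=1+|x|^2$. The confinement assumption and Young's inequality give
\[
T\Delta U^n-\nabla V\cdot\nabla U^n\le-c_nU^n+C_n(1+T)^n .
\]
Integrating Eq.~(\ref{fp}) from the remote past, we obtain in any steady state
\begin{equation}\label{mom}
\rho_t(U^n)\le C_n\int_0^\infty e^{-c_ns}(1+T_{t-s})^n\,ds .
\end{equation}
All moments of $\rho_t(U^n)$ are thus controlled by those of $T$. In class (B), $\rho_t(U^n)$ is bounded.

The same estimate, with $1$ added to its right side, holds for a particle released from the origin at any earlier time. The averages of these laws over the release time are therefore tight. Any limit point is a steady state, by the Krylov--Bogoliubov argument for random measures \cite{Crauel}.

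The equation $\Delta\psi=|\nabla V|^2$ has a tempered solution \cite{Hormander}. Let $E$ be the fundamental solution of $\Delta$ multiplied by a smooth cutoff equal to $1$ near the origin. Then $\Delta E=\delta-h$, with $h$ smooth and compactly supported. It follows that $\psi=E*|\nabla V|^2+h*\psi$, and both terms belong to $\cP$.

\section{Entropy balance}\label{app:entropy}

Let $\zeta$ be an independent standard Gaussian vector and $0<\epsilon\le1$. Given the environment, $y=x_t+\epsilon\zeta$ has a smooth positive density $\rho^\epsilon_t$. Write $E_\rho$ for expectation given the environment, and set
\[
e(y)=E_\rho[\zeta\,|\,y]=-\epsilon\nabla\ln\rho_t^\epsilon(y),\qquad F(y)=E_\rho[\nabla V(x_t)\,|\,y].
\]
Equation (\ref{fp}), applied to the Gaussian kernel, gives $\partial_t\rho^\epsilon=T\Delta\rho^\epsilon+\nabla\cdot(\rho^\epsilon F)$.

Jensen's inequality and the boundedness of the kernel give $|\ln\rho_t^\epsilon(y)|\le C_\epsilon[1+|y|^2+\rho_t(|x|^2)]$. Together with Eq.~(\ref{mom}), this justifies differentiating $H_t=-\int\rho_t^\epsilon\ln\rho_t^\epsilon$ and integrating by parts. It also shows that $H_t$ and $\dot H_t$ have finite means. We find
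\[
\dot H_t=T_t\,\cI(\rho_t^\epsilon)-\frac1\epsilon E_\rho[\nabla V(x_t)\cdot e],
\]
and $\av{\dot H_t}=0$ by stationarity.

Next, $\av{\nabla V(x_t)\cdot\zeta}=0$ by independence, and $\av{\nabla V(y)\cdot(\zeta-e)}=0$ by the definition of $e$. Therefore
\begin{equation}\label{comm}
\av{T\,\cI(\rho^\epsilon)}=\frac1\epsilon\av{[\nabla V(y)-\nabla V(x_t)]\cdot(\zeta-e)}=\av{(K_\epsilon\zeta)\cdot(\zeta-e)},
\end{equation}
where $K_\epsilon=\int_0^1\nabla^2V(x_t+u\epsilon\zeta)\,du$ is an averaged Hessian.

All moments of $K_\epsilon$ and of $e$ are bounded uniformly in $\epsilon$, so Eq.~(\ref{comm}) is bounded. Its left side equals $\av{T|e|^2}/\epsilon^2$. Since $T>0$ almost surely, $e\to0$ in probability as $\epsilon\to0$, and hence in $L^2$. The right side of Eq.~(\ref{comm}) therefore tends to $\av{\zeta\cdot\nabla^2V(x_t)\zeta}=M_0$.

On the left, $\cI(\rho_t^\epsilon)$ increases to $\cI(\rho_t)$, because Fisher information is convex, translation invariant and lower semicontinuous. Here $\cI(\rho)=\infty$ unless $\rho$ has a density with $\nabla\sqrt\rho\in L^2$. Monotone convergence gives Eq.~(\ref{entropy}).

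In particular $\cI(\rho_t)<\infty$ almost surely. Hence $\int\nabla\rho_t\cdot X\,dx=-\rho_t(\nabla\cdot X)$ for every vector field $X$ with components in $\cP$.

\section{Upper bounds}\label{app:upper}

In the remaining appendices we choose units such that $\bar T=\tau=1$. We write $\pi=\pi_1$, $L=\Delta-\nabla V\cdot\nabla$, $P_s=e^{sL}$ and
\[
\xi_t=T_t-1=\dot Z_t+Z_t,\qquad \delta_t(f)=\rho_t(f)-\pi(f).
\]
The symbol $\|\cdot\|_p$ denotes the $L^p$ norm over the environment. Note that $Q\le C$ in both classes.

We use a known estimate, valid under our assumptions on $V$ (Proposition 2.7 of Ref.~\cite{Kopec}). For all $k$ and $n$ there are $n'$, $C$ and $\lambda_0>0$ such that
\begin{equation}\label{decay}
|P_sf-\pi(f)|_{k,n'}\le Ce^{-\lambda_0s}|f|_{k,n},\qquad f\in\cP,\ s\ge0 .
\end{equation}
We first treat class (M), where $\|Z\|_4\le CQ^{1/2}$.

For a time-dependent test function, Eq.~(\ref{fp}) reads
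\begin{equation}\label{fpt}
\frac d{dt}\rho_t(v_t)=\rho_t(\partial_tv_t+Lv_t)+\xi_t\,\rho_t(\Delta v_t).
\end{equation}
Applying it to $P_{-t}f$ for $t\le0$ gives
\begin{equation}\label{duh}
\delta_0(f)=\int_{-\infty}^0\xi_t\,\rho_t(v_t)\,dt,\qquad v_t=\Delta P_{-t}f .
\end{equation}
By Eq.~(\ref{decay}), $v_t$ and its derivatives decay exponentially as $t\to-\infty$.

We now trade $\xi$, which need not be small, for $Z$. For $j\ge1$,
\begin{equation}\label{trade}
Z^{j-1}\xi=\frac1j\frac{d}{dt}Z^j+Z^j .
\end{equation}
For any exponentially decaying family $v_t$, integration by parts in time then yields
\begin{equation}\label{ibp}
j\int_{-\infty}^0Z^{j-1}\xi\,\rho(v)\,dt=Z_0^j\rho_0(v_0)+\int_{-\infty}^0Z^j\big[\rho(jv-\partial_tv-Lv)-\xi\rho(\Delta v)\big]dt .
\end{equation}
By Eq.~(\ref{mom}), the factors multiplying $Z^j$ on the right have bounded moments of every order. Inside the integral their norms decay exponentially.

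Take $j=1$ and $v$ as in Eq.~(\ref{duh}), and put $\tilde v=v-\partial_tv-Lv$. Then
\begin{equation}\label{d1}
\delta_0(f)=Z_0\rho_0(v_0)+\int_{-\infty}^0Z\rho(\tilde v)\,dt-\int_{-\infty}^0Z\xi\,\rho(\Delta v)\,dt .
\end{equation}
At most four derivatives of $P_{-t}f$ occur. H\"older's inequality gives
\begin{equation}\label{first}
\|\delta(f)\|_3\le CQ^{1/2}|f|_{4,n},
\end{equation}
where, as in the next two estimates, $C$ may depend on $n$.

Next we subtract the linear response
\[
\ell_t(f)=\int_0^\infty\xi_{t-s}\,\pi(\Delta P_sf)\,ds,\qquad R_t(f)=\delta_t(f)-\ell_t(f).
\]
Since $\pi(Lv)=0$, the same integration by parts gives $\ell_0(f)=Z_0\pi(v_0)+\int_{-\infty}^0Z\pi(\tilde v)\,dt$. Thus
\[
R_0(f)=Z_0\delta_0(v_0)+\int_{-\infty}^0Z\,\delta(\tilde v)\,dt-\int_{-\infty}^0Z\xi\,\rho(\Delta v)\,dt .
\]
For the first two terms we use $\|Z\delta\|_{4/3}\le\|Z\|_4\|\delta\|_2$ and Eq.~(\ref{first}). For the third we use Eq.~(\ref{ibp}) with $j=2$, applied to $\Delta v$. The result is
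\begin{equation}\label{second}
\|R(f)\|_{4/3}\le CQ\,|f|_{8,n}.
\end{equation}

In class (B) the factors multiplying $Z^j$ in Eq.~(\ref{ibp}) are bounded. The same steps then give Eq.~(\ref{first}) in $L^2$ and Eq.~(\ref{second}) in $L^1$, using only $\|Z\|_2$.

As $\av{\ell(f)}=0$, we conclude in both classes that
\begin{equation}\label{mean}
|\bar\rho(f)-\pi(f)|\le CQ\,|f|_{8,n}.
\end{equation}
This gives the upper bound in Eq.~(\ref{twod}). Under $\pi$ the three averages in Eq.~(\ref{defk}) are all equal to $A=\pi(|\nabla V|^2)$. Hence
\begin{equation}\label{Mi}
M_i=A+O(Q),\qquad i=0,1,2 .
\end{equation}
Since $M_1\ge N^2/\av{|x|^2}\ge c$, the upper bound in Eq.~(\ref{twok}) follows.

\section{Lower bounds}\label{app:lower}

For a vector field $X$ with components in $\cP$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\big[\rho_t(X\cdot\nabla V/\theta-\nabla\cdot X)\big]^2\le\rho_t(|X|^2)\,\cI_t(\theta).
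\end{equation}
For $0<\eta\le1$, let $G$ be the event $\{\eta\,\rho_t(|X|^2)\le T_t\}$. On $G$ the right side of Eq.~(\ref{cs}) is at most $T_t\cI_t(\theta)/\eta$.

Outside $G$, either $T_t<\eta^{1/2}$ or $\rho_t(|X|^2)>\eta^{-1/2}$. In class (M), Markov's inequality bounds the probability of this by $\varepsilon=C(\eta^{\alpha/2}+\eta^{1/2})$. In class (B) we may take $\varepsilon=0$ for small $\eta$.

\subsubsection{Comparison at the mean temperature}

For $f\in\cP$, the function $\phi=\int_0^\infty[P_sf-\pi(f)]\,ds$ lies in $\cP$ and solves $-L\phi=f-\pi(f)$. With $X=\nabla\phi$ and $\theta=1$, the left side of Eq.~(\ref{cs}) is $\delta_t(f)^2$. We use this on $G$. Outside $G$ we use H\"older's inequality and Eq.~(\ref{first}). Thus
\begin{equation}\label{dlow}
\av{\delta(f)^2}\le J(1)/\eta+C\varepsilon^{1/3}Q .
\end{equation}

Let $y_t=\delta_t(|x|^2/2)$ and $r_t=\delta_t(x\cdot\nabla V)=\rho_t(x\cdot\nabla V)-N$. Equation (\ref{fp}) gives $N\xi=\dot y+r$. Filtering this identity yields
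\[
NZ_t=y_t+\int_0^\infty e^{-s}(r_{t-s}-y_{t-s})\,ds,
\]
so that $NQ^{1/2}\le2\|y\|_2+\|r\|_2$. We insert Eq.~(\ref{dlow}) for $y$ and $r$, and fix $\eta$ small enough to absorb the term in $\varepsilon$. This proves
\begin{equation}\label{J1}
J(1)\ge cQ .
\end{equation}

\subsubsection{Comparison at an arbitrary temperature}

Take $X=x$, $\beta=1/\theta$ and a new value of $\eta$. On $G$, Eq.~(\ref{cs}) reads
\[
|(\beta-1)(N+r)+r|\le[T\,\cI(\theta)/\eta]^{1/2}.
\]
Since $\av r=0$, Eq.~(\ref{first}) gives $|\av{r\,1_G}|=|\av{r\,1_{G^c}}|\le C(\varepsilon Q)^{1/2}$. In particular $\av{(N+r)1_G}\ge N/2$ for small $\eta$. Averaging over $G$, we obtain
\[
(\beta-1)^2\le CJ(\theta)/\eta+C\varepsilon Q .
\]
The definition of $J$ also gives $J(1)\le2J(\theta)+2(\beta-1)^2M_2$. We combine these two bounds with Eq.~(\ref{J1}) and fix $\eta$ small. Then
\begin{equation}\label{Jall}
J(\theta)\ge cQ\qquad\text{for all }\theta>0 .
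\end{equation}
By Eq.~(\ref{sumrule}), $\kappa_V\ge J(\theta_*)/M_0\ge cQ$. This is the lower bound in Eq.~(\ref{twok}).

\subsubsection{Distance to the Boltzmann family}

Let $\chi_l(x)=\chi(x/l)$ for $l\ge1$, where $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on the unit ball. By Eq.~(\ref{mom}) and $M_1\ge c$, there is a fixed $l$ for which $\bar\rho(\chi_l)\ge1/2$ and $\bar\rho(\chi_l|\nabla V|^2)\ge c$.

On the other hand, $\pi_\theta(\chi_l)\to0$ as $\theta\to\infty$. Also $\pi_\theta(\chi_l|\nabla V|^2)\to0$ as $\theta\to0$, because $\pi_\theta$ concentrates on the minima of $V$. Hence $\dist(\bar\rho,\pi_\theta)\ge c$ outside a fixed compact interval of temperatures containing $1$. This suffices there, since $Q\le C$.

For $\theta$ inside that interval, we let $l$ vary and split $f=\chi_lf+h$. Then $|h|_{8,n+1}\le C|f|_{8,n}/l$. Differentiation in $\theta$ gives $|\pi_\theta(h)-\pi(h)|\le C|\theta-1|\,|h|_{0,n+1}$. Using Eq.~(\ref{mean}) for $h$, we find
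\[
|\bar\rho(f)-\pi_\theta(f)|\le|f|_{8,n}\Big[C_l\dist(\bar\rho,\pi_\theta)+\frac Cl\big(Q+|\theta-1|\big)\Big].
\]
For $f=x\cdot\nabla V$ the left side is $N|\theta-1|$. For $f=\Delta V-2|\nabla V|^2/\theta+\nabla V\cdot\nabla\psi/\theta^2$ we have $\pi_\theta(f)=0$, so the left side is $J(\theta)\ge cQ$. Adding the two inequalities and fixing $l$ large gives $\dist(\bar\rho,\pi_\theta)\ge cQ$. This completes the proof of Eq.~(\ref{twod}).

\section{Leading term}\label{app:lead}

Let $g=|\nabla V|^2-\Delta V=-LV$. Then $\pi(g)=0$ and $\pi(\Delta f)=\pi(gf)$ for $f\in\cP$. By Eqs.~(\ref{M12}) and (\ref{J}),
\[
J(1)=\av{\xi\,\rho(g)}=\av{\xi\,\ell(g)}+\av{\xi R(g)} .
\]

Let $m_V$ be the spectral measure of $V-\pi(V)$ for the self-adjoint operator $-L$ in $L^2(\pi)$. Then $c_V(s)=\int e^{-\lambda s}m_V(d\lambda)$, and Eq.~(\ref{defw}) holds with $w(d\lambda)=\lambda\,m_V(d\lambda)/A$. The first term is therefore
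\[
\av{\xi\,\ell(g)}=\int_0^\infty c_T(s)\,\pi(gP_sg)\,ds=A\int Q(\lambda)\,w(d\lambda).
\]

For the second term, note that $\dot R(f)=R(Lf)+\xi\,\delta(\Delta f)$. We use stationarity and Eq.~(\ref{trade}) with $j=1,2,3$ in turn. With $g_k=\Delta^kg$,
\begin{align*}
\av{\xi R(g)}&=\av{ZR(g-Lg)}-\av{Z\xi\,\delta(g_1)},\\
\av{Z\xi\,\delta(g_1)}&=\av{Z^2\delta(g_1-\tfrac12Lg_1)}-\tfrac12\av{Z^2\xi\,\rho(g_2)},\\
\av{Z^2\xi\,\rho(g_2)}&=\av{Z^3\rho(g_2-\tfrac13Lg_2)}-\tfrac13\av{Z^3\xi\,\rho(g_3)} .
\end{align*}
In class (M) each term is $O(Q^{3/2})$, by H\"older's inequality and Eqs.~(\ref{mom}), (\ref{first}) and (\ref{second}). Hence $J(1)=A\int Q(\lambda)\,w(d\lambda)+O(Q^{3/2})$.

Finally, Eqs.~(\ref{defk}) and (\ref{J}) give the identity
\[
\kappa_V=\frac{M_2\,J(1)-(M_2-M_1)^2}{M_1^2}.
\]
By Eq.~(\ref{Mi}) we have $J(1)=O(Q)$, $M_2-M_1=O(Q)$ and $M_2/M_1^2=1/A+O(Q)$. This proves Eq.~(\ref{lead}).

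\end{document}
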